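\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\G}{{\Gamma}}
\newcommand{\D}{{\Delta}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\oG}{{\overline G}}

\begin{document}

\title[Failure of Moody induction]{Failure of Moody induction in $G$-theory for solvable groups of finite rank}
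\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G_0(\CC\G)$ be the Grothendieck group of all finitely generated modules over the complex group algebra of a group $\G$. L\"uck has asked whether the Cartan map $K_0(\CC\G)\to G_0(\CC\G)$ is an isomorphism when $\G$ is amenable and its finite subgroups have bounded order. The answer is shown to be negative for the torsion free group $\BS(1,2)$. More generally, for a finitely generated subgroup $\G$ of $\GL_d(\QQ)$, the Cartan map is an isomorphism if and only if $\G$ is virtually polycyclic. For every other amenable group in this class, the cokernel has rank $2^{\aleph_0}$.
\end{abstract}

\maketitle

\section*{Introduction}

J.~Moody \cite{moody} proved that if $\G$ is a virtually polycyclic group, then $G_0(\CC\G)$ is generated by modules induced from finite subgroups. Here $G_0(R)$ is the abelian group with a generator $[M]$ for each finitely generated left $R$-module $M$, and a relation $[M]=[M']+[M'']$ for each exact sequence $0\to M'\to M\to M''\to 0$ of such modules. In Moody's situation $\CC\G$ is noetherian and has finite global dimension, so that the Cartan map
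\[
c_\G: K_0(\CC\G)\to G_0(\CC\G),\qquad [P]\mapsto [P],
\]
is an isomorphism. As a statement about $K_0$, the induction theorem has since been extended very far. It follows from the Farrell--Jones conjecture \cite{blr}, and therefore holds for all virtually solvable groups \cite{wegner}. For these groups the induction theorem for $G_0$ is equivalent to the surjectivity of $c_\G$.

Much less is known about $G_0(\CC\G)$ when $\CC\G$ is not noetherian. W.~L\"uck \cite{l1} showed that $[\CC\G]$ has infinite order if $\G$ is amenable, and vanishes if $\G$ contains a non-abelian free group. See also \cite{elek} and \cite[Section~7]{l2}. He observed that $c_\G$ is not surjective for an infinite direct sum of copies of $\ZZ/2\ZZ$ \cite[Example~7.15]{l2}. That example rests on the idempotents supplied by arbitrarily large finite subgroups. L\"uck asks in \cite[Chapter~2]{l3} whether $c_\G$ is an isomorphism for every amenable group whose finite subgroups have bounded order. G.~Carlsson and B.~Goldfarb \cite{cg} obtain isomorphism theorems for a modified $G$-theory, built from a smaller category of modules.

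This paper answers L\"uck's question in the negative. The obstruction concerns all finitely presented modules, and not only the projective ones. Let $\oG_0(\CC\G)$ be the quotient of $G_0(\CC\G)$ by the classes of the finitely presented modules. It is a quotient of the cokernel of $c_\G$.

The simplest examples are the Baumslag--Solitar groups
\[
\BS(1,n)=\langle a,t \mid tat^{-1}=a^n\rangle,\qquad n\ge 2,
\]
which are torsion free and metabelian. The normal closure $A$ of $a$ is isomorphic to $\ZZ[1/n]$. Call a character $x:A\to\CC^\times$ \emph{generic} if $x(a)$ is transcendental, and let $V_x$ be the module for $\BS(1,n)$ induced from $x$.

\begin{main}\label{main}
Let $\G$ be a finitely generated subgroup of $\GL_d(\QQ)$ which is virtually solvable but not virtually polycyclic.
\begin{itemize}
\item[(1)] If $\G=\BS(1,n)$, then the classes $[V_x]$ are linearly independent in $\oG_0(\CC\G)$, as $x$ runs through representatives of the $\G$-orbits of generic characters.
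\item[(2)] In all cases, $\oG_0(\CC\G)$ and the cokernel of $c_\G$ have torsion free rank $2^{\aleph_0}$.
\end{itemize}
\end{main}

Every group in Theorem~\ref{main} is a counterexample to the question, since the finite subgroups of $\GL_d(\QQ)$ have bounded order. Together with the Tits alternative, the theorem determines exactly which finitely generated linear groups over $\QQ$ have a bijective Cartan map (Corollary~\ref{converse}).

The proof uses the automorphisms $\tau$ of the field $\CC$. A finitely presented module is unchanged by $\tau$ once $\tau$ fixes a suitable finite set of scalars. A module with infinitely many relations may still move. After passing to a flat noetherian extension of $\CC\G$, it can move only to a quotient of itself, and the size of the resulting kernel is additive on exact sequences.

Section~\ref{section1} constructs this invariant and applies it to $\BS(1,n)$. Section~\ref{section2} produces a non-zero invariant for every group in Theorem~\ref{main}, and Section~\ref{section3} computes the rank. Section~\ref{section4} contains the classification and discusses its limits.

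\section{The Baumslag--Solitar result}\label{section1}

We start with $\BS(1,n)$, where the ring theory is elementary and the invariant can be evaluated explicitly. The first two lemmas will be needed again, so they are stated in general.

Say that an assertion holds \emph{for small $\tau$} if there is a finite subset of $\CC$ such that the assertion is true for every $\tau\in\Aut(\CC)$ fixing that subset pointwise. Let $\cZ$ be the group of functions $\Aut(\CC)\to\ZZ$, modulo those which vanish for small $\tau$. It is torsion free. A function which is defined only for small $\tau$ determines an element of $\cZ$.

Let $R$ be the complex group algebra of any group. Each $\tau\in\Aut(\CC)$ acts on the coefficients, giving a ring automorphism of $R$, and it acts coordinatewise on $R^m$. Suppose that $Q\supset R$ is a left noetherian ring which is flat as a right $R$-module. If $I$ is a submodule of $R^m$, then $QI\subset Q^m$ is generated by finitely many elements of $I$. These elements are fixed by small $\tau$, and so $QI\subset Q\tau(I)$. Define the \emph{defect}
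\begin{equation}\label{defect}
\D_\tau(I)=Q\tau(I)/QI\qquad\text{for small }\tau .
\end{equation}
It is a finitely generated $Q$-module.

\begin{lemma}\label{additive}
Let $M\cong R^m/I$.
\begin{itemize}
\item[(a)] Two presentations of $M$ have isomorphic defects for small $\tau$. We may therefore write $\D_\tau(M)$.
\item[(b)] An exact sequence $0\to M'\to M\to M''\to 0$ of finitely generated modules gives, for small $\tau$, an exact sequence
\[
0\to\D_\tau(M')\to\D_\tau(M)\to\D_\tau(M'')\to 0 .
\]
\item[(c)] If $M$ is finitely presented, then $\D_\tau(M)=0$ for small $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be a submodule of $R^{p}\oplus R^{q}$. Put $J'=J\cap R^p$ and let $J''$ be the projection of $J$ to $R^q$. The inclusion of $R^p$ and the projection to $R^q$ commute with $\tau$. By flatness they induce an exact sequence
\[
0\to Q\tau(J')\to Q\tau(J)\to Q\tau(J'')\to 0
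\]
for every $\tau$, including $\tau=1$. The snake lemma now gives an exact sequence
\begin{equation}\label{snake}
0\to\D_\tau(J')\to\D_\tau(J)\to\D_\tau(J'')\to 0\qquad\text{for small }\tau.
\end{equation}

Given surjections $\alpha:R^p\to M$ and $\beta:R^q\to M$, let $J$ be the kernel of $(\alpha,\beta)$. Then $J'=\ker\alpha$ and $J''=R^q$, so $\D_\tau(J)\cong\D_\tau(\ker\alpha)$. By symmetry $\D_\tau(J)\cong\D_\tau(\ker\beta)$, which proves (a).

For (b), choose surjections $R^p\to M'$ and $R^q\to M''$, and lift the second to $M$. Apply (\ref{snake}) to the kernel of the resulting surjection $R^p\oplus R^q\to M$.

For (c), note that if $I$ is finitely generated then $\tau(I)=I$ for small $\tau$.
\end{proof}

Let $A$ be a torsion free abelian group of finite rank $r$, written multiplicatively, and let $A_0$ be a free abelian subgroup with basis $a_1,\dots,a_r$. A character $x:A\to\CC^\times$ is \emph{generic over} a subfield $L\subset\CC$ if $x(a_1),\dots,x(a_r)$ are algebraically independent over $L$. When $L=\QQ$ we say simply that $x$ is generic. Generic characters exist because $\CC^\times$ is divisible. Any character $x$ extends to an algebra homomorphism $\CC A\to\CC$, whose kernel is denoted by $\fm_x$. Note that $\tau(\fm_x)=\fm_{\tau x}$, where $\tau x$ is the character $\tau\circ x$ of $A$.

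\begin{lemma}\label{generic}
Let $x$ be generic over $L$.
\begin{itemize}
\item[(a)] The homomorphism $x:LA\to\CC$ is injective.
\item[(b)] If $A$ is not finitely generated, then each finite subset of $\CC$ is fixed pointwise by some $\tau$ with $\tau x\ne x$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $A$ is the directed union of subgroups $A_1\cong\ZZ^r$ containing $A_0$. The field $L(x(A_1))$ has transcendence degree $r$ over $L$, so the values of $x$ on a basis of $A_1$ are algebraically independent. This proves (a).

It follows that $\QQ(x(A_1))$ has degree $[A_1:A_0]$ over $\QQ(x(A_0))$. If $A$ is not finitely generated, these degrees are unbounded, so the field $\QQ(x(A))$ is not finitely generated. It is therefore contained in no finitely generated subfield $K$ of $\CC$. Since the fixed field of $\Aut(\CC/K)$ is $K$, this proves (b).
\end{proof}

For the rest of this section let $\G=\BS(1,n)$ and $R=\CC\G$. Put $b_j=t^{-j}at^j$, so that $b_{j+1}^{\,n}=b_j$ and $A=\bigcup_j\langle b_j\rangle$. Fix a generic character $x$ of $A$ and let $X$ be its orbit under conjugation by $t$. Since $x$ is injective on $A$, distinct elements of $X$ take distinct values on each $b_j$. Define
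\[
S=\{f\in\CC A\ ;\ y(f)\ne0\text{ for all }y\in X\},\qquad D=S^{-1}\CC A,
\]
and put $\pi_y=a-y(a)$ for $y\in X$.

\begin{lemma}\label{pid}
Each non-zero element of $D$ is a unit times a product of elements $\pi_y$. Thus $D$ is a principal ideal domain, $D\fm_y=D\pi_y$ and $D/D\pi_y\cong\CC$. If $z$ is a character of $A$ which is not in $X$, then $D\fm_z=D$.
\end{lemma}

\begin{proof}
A non-zero element of $\CC A$ is a Laurent polynomial in $b=b_j$ for some $j\ge0$. Up to a unit it is a product of factors $b-c$ with $c\in\CC$. If $b-c\notin S$, then $c=y(b)$ for some $y\in X$. Writing $e=n^j$, we have
\[
\pi_y=b^e-c^e=(b-c)u,\qquad y(u)=ec^{e-1}\ne 0 .
\]
No other element of $X$ vanishes on $\pi_y$, so $u\in S$. This proves the first assertion, and shows that the kernel of $y:D\to\CC$ is $D\pi_y$. It also shows that each ideal of $D$ is generated by its intersection with $\CC[a]$, and so is principal.

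Let $z\notin X$. If $a-z(a)\in S$, then $D\fm_z=D$. Otherwise $z(a)=y(a)$ for exactly one $y\in X$. Choose $j\ge 0$ with $z(b_j)\ne y(b_j)$. Then $b_j-z(b_j)$ lies in $S\cap\fm_z$.
\end{proof}

The set $S$ is invariant under conjugation by $t$, so it is an Ore set in $R$. The ring of fractions
\[
Q=S^{-1}R=\bigoplus_{j\in\ZZ}t^jD
\]
is a skew Laurent ring over $D$. It is a noetherian domain which is flat over $R$, and we use it to define the defect.

Call a $Q$-module $W$ \emph{torsion} if each of its elements is killed by a non-zero element of $D$. By Lemma~\ref{pid}, such a module is the direct sum of the generalized eigenspaces of $a$. Let $\ell(W)$ be the dimension of the generalized eigenspace for the eigenvalue $x(a)$. Then $\ell$ is additive on exact sequences of torsion modules. The module $Q/Q\pi_y$ has basis $\{t^j\}$, and $A$ acts on this basis by the characters in $X$, each occurring once. Therefore
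\begin{equation}\label{one}
\ell(Q/Q\pi_y)=1,\qquad y\in X.
\end{equation}
A finitely generated torsion module is a quotient of a finite sum of modules $Q/Qf$, where $f$ is a product of elements $\pi_y$. By (\ref{one}), $\ell$ is finite on such a module.

The defect $\D_\tau(I)$ is torsion for small $\tau$. To see this, let $Q'\supset Q$ be the skew Laurent ring over the field of fractions of $\CC A$. This ring is noetherian, and the action of $\Aut(\CC)$ on $R$ extends to it. The module $Q'I$ is generated by finitely many elements of $I$, so for small $\tau$,
\[
Q'\tau(I)=\tau(Q'I)=Q'I .
\]
Hence each element of $Q\tau(I)$ is carried into $QI$ by a non-zero element of $D$.

It follows from Lemma~\ref{additive} that there is a homomorphism
\[
\nu_x:\oG_0(\CC\G)\to\cZ,\qquad \nu_x[M](\tau)=\ell(\D_\tau(M)).
\]
We evaluate it on $V_z=R/R\fm_z$. If $z\notin X$, then $Q\fm_z=Q$ by Lemma~\ref{pid}, and so
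\begin{equation}\label{offdiagonal}
\nu_x[V_z]=0 .
\end{equation}
Now let $z=x$. Suppose that $\tau$ fixes $x(a)$ and that $\tau x\ne x$. Then $\tau x\notin X$, because an element of $X$ is determined by its value at $a$. Thus $Q\tau(\fm_x)=Q$ and $\D_\tau(V_x)=Q/Q\pi_x$. By Lemma~\ref{generic}(b), such a $\tau$ can be chosen to fix any prescribed finite set. Therefore (\ref{one}) gives
\begin{equation}\label{diagonal}
\nu_x[V_x]\ne0 .
\end{equation}
Since $\cZ$ is torsion free, (\ref{offdiagonal}) and (\ref{diagonal}) prove Theorem~\ref{main}(1).\qed

\section{The linear result}\label{section2}

Let $\G$ be any group as in Theorem~\ref{main}. Two features of Section~\ref{section1} have to be replaced. The ring $D$ is no longer commutative, and there is no evident substitute for $\ell$. The first task is to find the subgroup $A$.

\begin{lemma}\label{structure}
There is a subgroup $H$ of finite index in $\G$, with normal subgroups $A\subset N$, such that the following hold.
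\begin{itemize}
\item[(a)] The groups $N$ and $N/A$ are torsion free nilpotent, and $H/N\cong\ZZ^k$ for some $k$.
\item[(b)] The group $A$ is central in $N$, has finite rank and is not finitely generated.
\item[(c)] The group $\Theta$ of automorphisms of $A$ induced by $H$ acts freely on $A\setminus\{1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Mal'cev's theorem \cite[Chapter~3]{wehr}, some subgroup $H$ of finite index is triangularizable over $\CC$. Its unipotent elements form a normal subgroup $N$, and $H/N$ is finitely generated abelian. After shrinking $H$ we may assume that $H/N\cong\ZZ^k$. The group $N$ is conjugate to a group of unitriangular matrices over $\QQ$. It is therefore torsion free nilpotent, and its abelian sections have finite torsion free rank. It is not finitely generated, since $H$ is not polycyclic.

Let $1=Z_0\subset Z_1\subset\cdots$ be the upper central series of $N$. Its factors are torsion free, and commutators embed $Z_{i+1}/Z_i$ in $\Hom(N^{\rm ab},Z_i/Z_{i-1})$. The latter group is finitely generated whenever $Z_i/Z_{i-1}$ is, because $N^{\rm ab}$ has finite torsion free rank. Hence the centre $Z=Z_1$ is not finitely generated.

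Regard $Z$ as a subgroup of $Z\otimes\QQ$, on which $H$ acts through the abelian group $H/N$. Choose an invariant subspace $V$ of least dimension such that $A=V\cap Z$ is not finitely generated. Then (a) and (b) hold. For $h\in H$, the kernel and the image of $h-1$ on $V$ are invariant subspaces. If both were proper, then the kernel and the image of $h-1$ on $A$ would be finitely generated, and so would $A$. Thus $h-1$ is either zero or invertible on $V$, which gives (c).
\end{proof}

Fix $A_0=\langle a_1,\dots,a_r\rangle$ and a generic character $x$ of $A$, as in Section~\ref{section1}. Let $X=\{x\circ\theta\ ;\ \theta\in\Theta\}$, a countable set. Put $B=\CC N$. For each character $y$ of $A$, let $P_y=B\fm_y$. This ideal is generated by central elements. The quotient $B/P_y$ is a twisted group algebra of $N/A$. Since torsion free nilpotent groups are orderable, $B$ and $B/P_y$ are domains. Therefore
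\[
S=B\setminus\bigcup_{y\in X}P_y
\]
is multiplicatively closed. It is also invariant under conjugation by $H$.

\begin{lemma}\label{finite}
A non-zero element of $B$ lies in $P_y$ for only finitely many $y\in X$. A left ideal of $B$ which is contained in no $P_y$, $y\in X$, meets $S$.
\end{lemma}

\begin{proof}
For the first assertion, expansion along the cosets of $A$ reduces us to an element $f=\sum_{j=1}^m c_jg_j$, with distinct $g_j\in A$ and $c_j\in\CC^\times$. Suppose that $x(\theta f)=0$ for all $\theta$ in an infinite set $\Theta_0\subset\Theta$. We claim that there are $\theta_1,\dots,\theta_m\in\Theta_0$ with
\begin{equation}\label{det}
\det\big(\theta_i(g_j)\big)\ne0\quad\text{in }\ZZ A .
\end{equation}
By induction, choose $\theta_1,\dots,\theta_{m-1}$ so that the leading minor $d_m$ of size $m-1$ is non-zero. The determinant in (\ref{det}) equals $\sum_j\pm\theta_m(g_j)d_j$, where the minors $d_j$ do not depend on $\theta_m$. If it vanishes, then the supports of $\theta_m(g_m)d_m$ and $\theta_m(g_j)d_j$ meet for some $j<m$. This confines $\theta_m(g_mg_j^{-1})$ to a fixed finite set. By Lemma~\ref{structure}(c), only finitely many $\theta_m$ are excluded, and the claim follows. By Lemma~\ref{generic}(a), the complex matrix $\big(x(\theta_i(g_j))\big)$ is invertible. This is a contradiction, since it annihilates the vector $(c_j)$.

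Now let $J$ be a left ideal contained in no $P_y$. Choose a non-zero $u\in J$. For each of the finitely many $y$ with $u\in P_y$, choose $u_y\in J\setminus P_y$. The span of $u$ and the $u_y$ is a finite dimensional complex vector space which meets every $P_y$ in a proper subspace. Countably many proper subspaces cannot cover it.
\end{proof}

This use of an uncountable field to localize at countably many primes goes back to Stafford \cite{stafford} and Warfield \cite{warfield}. For a single prime we adapt the usual Artin--Rees argument of McConnell and P.~F.~Smith \cite[Section~4.2]{mr}. Recall the Artin--Rees lemma: if $\Lambda$ is left noetherian, $P$ is an ideal generated by central elements, and $W'\subset W$ are finitely generated $\Lambda$-modules, then
\begin{equation}\label{AR}
W'\cap P^jW\subset PW'\qquad\text{for some }j.
\end{equation}

\begin{lemma}\label{ore}
The sets $B\setminus P_y$, for $y\in X$, and the set $S$ are left Ore sets in $B$.
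\end{lemma}

\begin{proof}
Let $u\in B$ and $s\in B\setminus P_y$. Choose a finitely generated subgroup $N_1\subset N$ such that $\Lambda=\CC N_1$ contains $u$ and $s$. The ring $\Lambda$ is noetherian, since $N_1$ is polycyclic. The ideal $P=P_y\cap\Lambda$ is generated by $\fm=\fm_y\cap\CC[A\cap N_1]$. We must show that
\[
J=\{w\in\Lambda\ ;\ wu\in\Lambda s\}
\]
is not contained in $P$. Suppose that it is. Let $W=\Lambda/\Lambda s$, and let $W'\cong\Lambda/J$ be the submodule generated by $u$. Then $W'/PW'\cong\Lambda/P$. By (\ref{AR}), $\Lambda/P$ is a subquotient of $\Lambda/(P^j+\Lambda s)$ for some $j$.

A finitely generated $\Lambda/P^j$-module has a finite filtration whose factors are modules over the noetherian domain $\Lambda/P$. Let $\rho$ denote the sum of their ranks. By the refinement theorem, $\rho$ is well defined and additive. Since $\Lambda$ is free over $\CC[A\cap N_1]$, there are bimodule isomorphisms
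\[
P^i/P^{i+1}\cong(\fm^i/\fm^{i+1})\otimes_\CC\Lambda/P .
\]
Right multiplication by $s$ is therefore injective on $\Lambda/P^j$, and its cokernel $\Lambda/(P^j+\Lambda s)$ has $\rho=0$. This contradicts $\rho(\Lambda/P)=1$.

If $s\in S$, it follows that $\{w\in B\ ;\ wu\in Bs\}$ is contained in no $P_y$. It meets $S$, by Lemma~\ref{finite}.
\end{proof}

We may now form the rings of left fractions
\[
D=S^{-1}B\ \subset\ D_y=(B\setminus P_y)^{-1}B,\qquad y\in X.
\]
Write $\Kdim$ for the Krull dimension of a module or ring, that is, the deviation of its lattice of left submodules \cite[Chapter~6]{mr}. Thus the zero module has dimension $-1$, and for $\delta\ge0$ we have $\Kdim W\le\delta$ if, in each descending chain of submodules of $W$, all but finitely many factors have dimension less than $\delta$. The proof of the next lemma follows two commutative arguments, due to Grothendieck \cite[$0_{\rm III}$, 10.3.1]{ega} and Nagata \cite[Appendix]{nagata}.

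\begin{lemma}\label{noetherian}
The ring $D$ is left noetherian, and $\Kdim D\le r+1$.
\end{lemma}

\begin{proof}
First consider $D_y$. It is a local ring with maximal ideal $\fM=D_yP_y$. If $g\in A$, then $g^e\in A_0$ for some $e\ge1$. Also $g^e-y(g)^e=(g-y(g))u$, where $u\in\CC A$ and $y(u)\ne0$. Hence $\fM$ is generated by the $r$ central elements $a_i-y(a_i)$. The associated graded ring $\gr D_y$ is therefore a quotient of a polynomial ring in $r$ variables over the division ring $D_y/\fM$. It is left noetherian, with Krull dimension at most $r$.

We claim that each finitely generated left ideal $J$ of $D_y$ satisfies
\begin{equation}\label{closed}
\bigcap_j(J+\fM^j)=J .
\end{equation}
Let $u$ lie in the intersection. For a finitely generated subgroup $N_1\subset N$ containing $A_0$, let $E\subset D_y$ be the localization of $\CC N_1$ at $P_y\cap\CC N_1$, which exists by the proof of Lemma~\ref{ore}. It is a left noetherian local ring, and its maximal ideal $\fM_1$ is again generated by the $a_i-y(a_i)$. Choose $N_1$ so large that $u\in E$ and $J=D_yJ_1$ for a left ideal $J_1$ of $E$.

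As right modules, $B$ is free over $\CC N_1$ and $D_y$ is flat over $B$. Therefore $D_y$ is flat over $\CC N_1$, and hence over its localization $E$. It is faithfully flat over $E$, because $D_y\otimes_E(E/\fM_1)=D_y/\fM\ne0$. It follows that, for all $j$,
\[
u\in E\cap D_y(J_1+\fM_1^j)=J_1+\fM_1^j .
\]
Apply (\ref{AR}) and Nakayama's lemma to the submodule of $E/J_1$ generated by $u$. This gives $u\in J_1$, and proves (\ref{closed}).

If $J'\subset J$ are left ideals of $D_y$ with $\gr J'=\gr J$, then $J\subset J'+\fM^j$ for all $j$. Given $J$, we can choose such a $J'$ to be finitely generated, and then $J=J'$ by (\ref{closed}). Thus $D_y$ is left noetherian. Now (\ref{closed}) holds for all left ideals, so $J\mapsto\gr J$ preserves strict inclusions. Therefore $\Kdim D_y\le r$.

Next let $J$ be a left ideal of $D$. If $u\in D$ lies in $D_yJ$ for every $y\in X$, then $\{w\in B\ ;\ wu\in J\}$ is contained in no $P_y$. It meets $S$, and so $u\in J$. Thus $J$ is determined by the left ideals $D_yJ$. A non-zero left ideal $J_0$ of $D$ contains a non-zero element of $B$. By Lemma~\ref{finite}, $D_yJ_0=D_y$ for all $y$ outside a finite set $X_0$. The left ideals containing $J_0$ therefore embed, as an ordered set, in the product over $y\in X_0$ of the lattices of left ideals of $D_y$. Hence $D/J_0$ is noetherian, of Krull dimension at most $r$. Since this holds for every $J_0\ne0$, the lemma follows.
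\end{proof}

Put $R=\CC H$. Since $S$ is an $H$-invariant left Ore set in $B$, it is a left Ore set in $R$. The ring
\[
Q=S^{-1}R=\bigoplus_{h\in H/N}hD
\]
is flat as a right $R$-module. It is obtained from $D$ by $k$ successive skew Laurent extensions. Each of these preserves the left noetherian property and raises the Krull dimension by at most one \cite[1.4.5 and 6.5.4]{mr}. Therefore $Q$ is left noetherian, and
\begin{equation}\label{dimension}
\Kdim Q\le r+k+1 .
\end{equation}
Use $Q$ to define the defect of a finitely generated $R$-module.

\begin{lemma}\label{nonzero}
Each finite subset of $\CC$ is fixed pointwise by some $\tau$ for which $\D_\tau(R\fm_x)$ is defined and non-zero.
\end{lemma}

\begin{proof}
Enlarge the finite set so that it contains $x(a_1),\dots,x(a_r)$, and so that (\ref{defect}) is defined for every $\tau$ fixing it. By Lemma~\ref{generic}(b), choose such a $\tau$ with $\tau x\ne x$.

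We have $\tau x\notin X$. Indeed, if $\tau x=x\circ\theta$, then $x(\theta(a_1))=x(a_1)$. Since $x$ is injective, Lemma~\ref{structure}(c) would give $\theta=1$. It follows that $P_{\tau x}$ is contained in no $P_y$ with $y\in X$. Thus $Q\tau(\fm_x)=Q$, by Lemma~\ref{finite}.

On the other hand $Q\fm_x=\bigoplus_h hD\fm_x$ is a proper left ideal, since $D\fm_x$ lies in the maximal ideal of $D_x$.
\end{proof}

It remains to measure the defects. We do so in the largest dimension in which they occur. Let $\delta\ge-1$ be the least integer such that every finitely generated $R$-module $M$ satisfies
\[
\Kdim\D_\tau(M)\le\delta\qquad\text{for small }\tau .
\]
This integer exists by (\ref{dimension}), and $\delta\ge0$ by Lemma~\ref{nonzero}.

Consider the quotient of the abelian category of finitely generated $Q$-modules by the Serre subcategory of modules of Krull dimension less than $\delta$. If $\Kdim W\le\delta$, then the image of $W$ is noetherian, and it is artinian by the definition of Krull dimension. Let $\ell(W)$ be its length. The function $\ell$ is additive, and $\ell(W)>0$ exactly when $\Kdim W=\delta$. Lemma~\ref{additive} gives a homomorphism
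\begin{equation}\label{nu}
\nu:\oG_0(\CC H)\to\cZ,\qquad\nu[M](\tau)=\ell(\D_\tau(M)).
\end{equation}
By the minimality of $\delta$, there is a finitely generated module $M$ with $\nu[M]\ne0$.

Finally we return to $\G$. Since $H$ has finite index, restriction from $\G$ to $H$ preserves finitely generated and finitely presented modules. It induces a homomorphism $\res:\oG_0(\CC\G)\to\oG_0(\CC H)$. Let $Y=\CC\G\otimes_{\CC H}M$. Then $M$ is a direct summand of $\res Y$, and the functions in (\ref{nu}) are non-negative. Therefore
\begin{equation}\label{Y}
\nu[\res Y]\ne0 .
\end{equation}
In particular $[Y]$ has infinite order in $\oG_0(\CC\G)$, and $c_\G$ is not surjective.

\section{The rank of the cokernel}\label{section3}

Keep the notation of Section~\ref{section2}. Many independent classes will be obtained from $Y$ by applying automorphisms of $\CC$. Say that a finitely generated $\CC H$-module is \emph{defined over} a subfield $L\subset\CC$ if it is isomorphic to $R^m/I$, where $I$ is generated by elements of $(LH)^m$.

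\begin{lemma}\label{independent}
If $M$ is defined over $L$, and $x$ is generic over $L$, then $\nu[M]=0$.
\end{lemma}

\begin{proof}
Note first that
\begin{equation}\label{invert}
L'N\setminus\{0\}\subset S\qquad\text{whenever $x$ is generic over }L' .
\end{equation}
Indeed, each $y\in X$ is injective on $L'A$ by Lemma~\ref{generic}(a), and (\ref{invert}) follows by expansion along the cosets of $A$.

Write $M=R^m/I$, where $I$ is generated by $I_L=I\cap(LH)^m$. The ring $LN$ is a directed union of noetherian domains, so it is an Ore domain. Inverting its non-zero elements in $LH$ gives an iterated skew Laurent ring over a division ring, which is left noetherian. Hence there are $v_1,\dots,v_p\in I_L$ such that, for each $v\in I_L$,
\[
sv\in\sum_i LH\,v_i\qquad\text{for some }s\in LN\setminus\{0\}.
\]
Suppose that $\tau$ fixes $v_1,\dots,v_p$ and $x(a_1),\dots,x(a_r)$. Then $x$ is generic over $\tau(L)$, so $\tau(s)$ is a unit in $Q$, by (\ref{invert}). It follows that $\tau(v)\in\sum_iQv_i\subset QI$ for every $v\in I_L$. Thus $\D_\tau(I)=0$ for small $\tau$.
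\end{proof}

For $\sigma\in\Aut(\CC)$ and a module $M$, let ${}^\sigma M$ be obtained from $M$ by letting each element $u$ of the group algebra act as $\sigma^{-1}(u)$. In a presentation, this replaces the module of relations $I$ by $\sigma(I)$. The operation is exact, preserves finite presentation and commutes with restriction. If $M$ is defined over $L$, then ${}^\sigma M$ is defined over $\sigma(L)$.

\medskip
\noindent{\em Proof of Theorem~\ref{main}(2).}
Every submodule of $R^m$ has countable dimension. So $\res Y$ is defined over a countable field $L$. We may take $L$ to be algebraically closed, to have infinite transcendence degree and to contain $x(A)$.

Divide a transcendence basis of $\CC$ into countably infinite sets $T_i$, indexed by a set of cardinality $2^{\aleph_0}$. Let $L_i$ be the algebraic closure of $\QQ(T_i)$ in $\CC$. There is an isomorphism $L\to L_i$. It extends to an automorphism $\sigma_i$ of $\CC$, because $\CC$ has transcendence degree $2^{\aleph_0}$ over both fields.

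Let $i\ne j$. Elements of $L_i$ which are algebraically independent over $\QQ$ remain so over $L_j$. Applying $\sigma_i^{-1}$ shows that $x$ is generic over $\sigma_i^{-1}\sigma_j(L)$. Define
\[
\nu_i:\oG_0(\CC\G)\to\cZ,\qquad \nu_i[W]=\nu\big[\res\,{}^{\sigma_i^{-1}}W\big].
\]
By Lemma~\ref{independent} and (\ref{Y}),
\[
\nu_i[{}^{\sigma_j}Y]=0\quad\text{if }i\ne j,\qquad\text{and}\qquad \nu_i[{}^{\sigma_i}Y]\ne0 .
\]
The classes $[{}^{\sigma_j}Y]$ are therefore linearly independent in $\oG_0(\CC\G)$, and hence in the cokernel of $c_\G$. Both groups thus have rank at least $2^{\aleph_0}$. The rank is no larger, since finitely generated $\CC\G$-modules are countably presented, and so fall into at most $2^{\aleph_0}$ isomorphism classes.\qed

\section{The Cartan map for linear groups over $\QQ$}\label{section4}

Theorem~\ref{main} supplies the missing case in the following converse to Moody's theorem.

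\begin{corollary}\label{converse}
Let $\G$ be a finitely generated subgroup of $\GL_d(\QQ)$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] The group $\G$ is virtually polycyclic.
\item[(2)] The Cartan map $c_\G$ is an isomorphism.
\item[(3)] The map $c_\G\otimes\QQ$ is an isomorphism.
\end{itemize}
\end{corollary}

\begin{proof}
If (1) holds, then $\CC\G$ is noetherian of finite global dimension. Every finitely generated module then has a finite resolution by finitely generated projective modules, which gives (2). Clearly (2) implies (3).

Suppose that (1) fails. By the Tits alternative \cite{tits}, $\G$ is virtually solvable or contains a free group $F$ of rank two. In the first case $c_\G\otimes\QQ$ is not surjective, by Theorem~\ref{main}(2).

In the second case we recall L\"uck's argument \cite{l1}. A surjection $F\to\ZZ$ and the standard free resolution give exact sequences of finitely generated $\CC F$-modules
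\[
0\to\CC[\ZZ]\to\CC[\ZZ]\to\CC\to0,\qquad 0\to(\CC F)^2\to\CC F\to\CC\to0 .
\]
Hence $[\CC F]=0$ in $G_0(\CC F)$, and inducing to $\G$ gives $[\CC\G]=0$ in $G_0(\CC\G)$. The augmentation shows that $[\CC\G]$ has infinite order in $K_0(\CC\G)$. Thus $c_\G\otimes\QQ$ is not injective.
\end{proof}

By restriction of scalars, the same statement holds for finitely generated linear groups over any number field.

\begin{example}\label{free}
Finite generation cannot be omitted from Corollary~\ref{converse}. Let $\G\subset\GL_1(\QQ)$ be the group of positive rationals, which is free abelian of infinite rank, and let $R=\CC\G$. We show that $c_\G$ is an isomorphism.

Let $M=R/I$, where $I$ contains an element $f\ne0$. Choose a surjection $\G\to\ZZ$ which is injective on the support of $f$. Let $\G'$ be its kernel, and write $\G=\G'\times\langle g\rangle$. As a Laurent polynomial in $g$ over $R'=\CC\G'$, the element $f$ has invertible highest and lowest coefficients. So $M$ is finitely generated over $R'$. The exact sequence
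\[
0\to R\otimes_{R'}M\xrightarrow{\ g\otimes1-1\otimes g\ }R\otimes_{R'}M\to M\to0
\]
shows that $[M]=0$. Therefore $G_0(R)$ is generated by $[R]$, which has infinite order because $R$ is a commutative domain. Also $K_0(R)=\ZZ[R]$, since $R$ is a directed union of Laurent polynomial rings over $\CC$.

Thus the failure of the noetherian property does not by itself account for Theorem~\ref{main}. The proof depends on a subgroup of finite rank which is not finitely generated.
\end{example}

\begin{remark}
One reason for interest in $c_\G$ is that von Neumann dimension defines a homomorphism on $G_0(\CC\G)$ when $\G$ is amenable. If $G_0(\CC\G)$ were induced from finite subgroups, the Atiyah conjecture for $\G$ would follow; see \cite[Remark~7.14]{l2}. Theorem~\ref{main} shows that this approach cannot succeed for all torsion free amenable groups. It gives no evidence against the conjecture itself, which concerns finitely presented modules.
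\end{remark}

\begin{remark}
The argument does not decide whether $c_\G$ is surjective for the wreath product $\ZZ\wr\ZZ$. This group is linear over $\QQ(t)$, but each of its abelian subgroups of finite rank is finitely generated. Example~\ref{free} suggests that it may behave differently from the groups in Theorem~\ref{main}.
\end{remark}

\end{document}
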